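# A short proof of the Carleman estimate for the KdV equation with piecewise constant main coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Loyola's two-parameter Carleman estimate for $\partial_t+p(x)\partial_x^3+b\partial_x+d$, where $p$ is piecewise constant. A change of variable removes the transmission conditions. The estimate then follows from one pointwise identity in which both the flux and the bulk term are sums of three squares. The proof extends to coefficients with infinitely many jumps. We also show that the monotonicity hypothesis on $p$ is necessary for the weights in question.

## 1. Introduction

### The theorem

Let $0=a_0<\dots<a_N=L$, let $I_k=(a_k,a_{k+1})$, and let $p$ equal a constant $p_k>0$ on $I_k$. Derivatives in $x$ are taken on each $I_k$ separately. A function $f$ satisfies Crépeau's transmission conditions [5] if

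$$
f,\quad \sqrt p\,f_x,\quad p\,f_{xx}\quad\text{are continuous across }a_1,\dots,a_{N-1}. \tag{TC}
$$

Let $Q=(0,T)\times(0,L)$, let $b,d\in L^\infty(Q)$, and put
$$\mathcal L=\partial_t+p\,\partial_x^3+b\,\partial_x+d .$$
Let $\mathcal V$ be the space of $u\in L^2(0,T;H^1_0(0,L))$ that belong to $L^2(0,T;H^3(I_k))$ for every $k$, satisfy (TC) for almost every $t$, and have $\mathcal Lu\in L^2(Q)$.

The observation set $\omega$ is open and nonempty. The monotonicity hypothesis is that, for some $j$,

$$
\overline\omega\subset I_j\qquad\text{and}\qquad p_0\ge\dots\ge p_j\le\dots\le p_{N-1}. \tag{M}
$$

Fix $\kappa\in(1,2)$. Call a function $\beta$ *admissible* if it is $C^3$ on each $\overline{I_k}$, satisfies (TC), and

$$
\inf_{[0,L]\setminus\omega}|\beta_x|>0,\qquad \beta_x(0)>0>\beta_x(L),\qquad 0<\kappa\max\beta\le 2\min\beta. \tag{W}
$$

Formula (9) below gives an admissible function. As in Fursikov and Imanuvilov [7], set

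$$
\eta=\frac{e^{\kappa\lambda\|\beta\|_\infty}-e^{\lambda\beta}}{t(T-t)},\qquad \xi=\frac{e^{\lambda\beta}}{t(T-t)}.
$$

**Theorem 1.** *Assume (M), and let $\beta$ be admissible. There are constants $C,\sigma_0,\lambda_0$, depending only on $p$, $\omega$ and $\beta$, with the following property. If*
$$\lambda\ge\lambda_0,\qquad s\ge s_0:=\sigma_0\Big(T+T^2\big(1+\|b\|_\infty^{2/3}+\|d\|_\infty^{2/5}\big)\Big),$$
*then every $u\in\mathcal V$ satisfies*

$$
\begin{aligned}
&\iint_Q e^{-2s\eta}\big(s^5\lambda^6\xi^5|u|^2+s^3\lambda^4\xi^3|u_x|^2+s\lambda^2\xi|u_{xx}|^2\big)
\le C\iint_Q e^{-2s\eta}|\mathcal Lu|^2\\
&\qquad+C\iint_{(0,T)\times\omega} e^{-2s\eta}\big(s^5\lambda^6\xi^5|u|^2+s^3\lambda^4\xi^3|u_x|^2+s\lambda^2\xi|u_{xx}|^2\big).
\end{aligned}\tag{1}
$$

The constants depend on $\beta$ only through its piecewise $C^3$ norm and the infimum in (W).

Theorem 1 contains the main result of Loyola [10, Theorem 1.1]. There the inequalities in (M) are strict, and $\beta$ is a particular piecewise polynomial. That function is admissible. It is built to satisfy (TC), to increase up to a single critical point in a given $\omega_0\Subset\omega$, and then to decrease. The constant added in Step 4 of its construction gives the last condition in (W). Our proof uses no result of [10].

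### Previous work

For a constant main coefficient, global Carleman estimates for KdV were proved by Rosier [11] and Glass and Guerrero [8], and with internal observation by Capistrano-Filho, Pazoto and Rosier [4]. Baudouin, Cerpa, Crépeau and Mercado [2] treated smooth variable coefficients. Capistrano-Filho and Gallego [3] recently treated moving domains. For discontinuous coefficients, the proof in [10] is the only one I know.

That proof follows the standard method, which splits the conjugated operator into two parts and expands their scalar product. It involves a five-step construction of the weight, an auxiliary parameter in the splitting, and twelve products. Integration by parts leaves fifteen kinds of boundary and interface terms. The leading interface terms are handled by Sylvester's criterion for a $3\times3$ matrix. Errors are then absorbed separately in the interior, at the boundary and at the interfaces.

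### What is new

The main contribution is the proof, which rests on two observations.

1. In the variable $y=\int_0^xp^{-1/2}$, the conditions (TC) say only that $f$ is $C^2$. The principal part of $\mathcal L$ becomes $\partial_t+q\,\partial_y^3$, with $q$ monotone on each side of $\omega$.
2. For a conjugated unknown $w=e^\phi v$, put $\tau=\phi_y$ and $z=w_{yy}+\frac13\tau^2w$. Up to lower-order terms,
$$e^\phi v_{yyy}=z_y-3\tau z+\tfrac83\tau^2w_y.$$
After multiplication by $z$, each term is a coefficient times a square or the derivative of a square.

No splitting of the operator is needed. The boundary and all the interfaces together contribute a single term, which has the right sign and is discarded. There are no trace errors to absorb.

The proof also gives the explicit threshold $s_0$, and it covers monotone coefficients that are not piecewise constant (Corollary 3). Proposition 4, which is independent of the proof, shows that the inequalities in (M) cannot be dropped for admissible weights.

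Several ingredients are borrowed. The function $y(x)$ is used as a multiplier in [5, 10], whereas here it is a coordinate. Changes of variable, and energy estimates in which space plays the role of time, are familiar for second-order equations in one dimension [1, 6]. Up to a factor, $z$ is the leading symmetric part of the conjugated operator in the standard method.

## 2. A one-sided estimate

In this section functions are real and primes denote $\partial_y$. We are given:

- a bounded interval $J=(y_0,y_1)$;
- a **nondecreasing** function $q:J\to[q_0,q_1]\subset(0,\infty)$;
- a function $\beta\in W^{3,\infty}(J)$ with $\beta'\ge r>0$;
- a constant $K$ with $\max\beta<K\le2\min\beta$, which forces $\beta>0$.

Put

$$
\theta=\frac1{t(T-t)},\qquad \eta=\theta\,(e^{\lambda K}-e^{\lambda\beta}),\qquad \xi=\theta e^{\lambda\beta},\qquad \mu=s\lambda\xi,
$$

$$
P=\partial_t+q\,\partial_y^3,\qquad \mathcal N(v)=\lambda e^{-2s\eta}\big(\mu^5|v|^2+\mu^3|v'|^2+\mu|v''|^2\big).
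$$

The weights in $\mathcal N$ are exactly those in (1).

**Proposition 2.** *There are $C,\sigma,\lambda_0\ge1$, depending only on $q_0$, $q_1$, $r$ and $\|\beta'\|_{W^{2,\infty}}$, such that for $\lambda\ge\lambda_0$ and $s\ge\sigma(T+T^2)$,*
$$
\iint_{(0,T)\times J}\mathcal N(v)\le C\iint_{(0,T)\times J}e^{-2s\eta}|Pv|^2
$$
*for every $v\in L^2(0,T;H^3(J))\cap H^1(0,T;L^2(J))$ with $v=0$ at $y_0$ and $v=v'=v''=0$ at $y_1$.*

*Proof.* Set

$$
\phi=-s\eta+\tfrac12\log\mu,\qquad \tau=\phi'=\beta'\big(\mu+\tfrac\lambda2\big),\qquad w=e^\phi v,\qquad z=w''+\tfrac13\tau^2w .
$$

Since $K>\max\beta$, the product of $e^\phi$ with any power of $\theta$ tends to zero uniformly as $t\to0$ or $t\to T$. Hence all the integrals below converge, and $w$ and $\tau w$ belong to $H^1_0(0,T;L^2(J))$.

**Step 1: the identity.** We have
$$
e^\phi v'''=(\partial_y-\tau)^3w=w'''-3\tau w''+3(\tau^2-\tau')w'+(3\tau\tau'-\tau''-\tau^3)w .
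$$
In terms of $z$, this gives

$$
e^\phi Pv=w_t+q\big(z'-3\tau z+\tfrac83\tau^2w'\big)+R, \tag{2}
$$

where
$$
R=-3q\tau'w'+\big(\tfrac73q\tau\tau'-q\tau''-\phi_t\big)w .
$$
Because $2zw'=(w'^2)'+\frac13\tau^2(w^2)'$, the product rule gives
$$2z\big(z'-3\tau z+\tfrac83\tau^2w'\big)=E'-H,$$
where
$$
E=z^2+\tfrac83\tau^2w'^2+\tfrac89\tau^4w^2,\qquad
H=6\tau z^2+\tfrac{16}3\tau\tau'w'^2+\tfrac{32}9\tau^3\tau'w^2 .
$$
Multiplying (2) by $2z$ therefore yields

$$
qH=qE'+2zw_t+2zR-2z\,e^\phi Pv. \tag{3}
$$

**Step 2: integration.** For almost every $t$, the function $E$ is absolutely continuous in $y$, nonnegative, and zero at $y_1$. Since $q$ is nondecreasing, each nonempty set $\{q>h\}$ is an interval with right endpoint $y_1$. The integral of $E'$ over such an interval is nonpositive. Thus

$$
\int_J qE'\,dy=\int_0^\infty\Big(\int_{\{q>h\}}E'\,dy\Big)dh\le0. \tag{4}
$$

Next, $w$ vanishes at both ends of $J$, and consequently $\iint w''w_t=0$. Indeed, expand $w=\sum w_n(t)e_n(y)$ in the orthonormal sine basis of $J$, with $e_n''=-\nu_ne_n$. Each $w_n$ lies in $H^1_0(0,T)$, so Parseval's identity gives $\iint w''w_t=-\sum\nu_n\int_0^Tw_n\dot w_n=0$. It follows that
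$$\iint2zw_t=\tfrac13\iint\tau^2(w^2)_t=-\tfrac23\iint\tau\tau_tw^2 .$$
Integrating (3), we obtain

$$
q_0\iint H\le\iint\Big(\tfrac23|\tau\tau_t|w^2+2|zR|+2|z\,e^\phi Pv|\Big), \tag{5}
$$

provided $H\ge0$, which we check next.

**Step 3: sizes.** The constants implicit in $\lesssim$ and $\asymp$ depend only on $q_0,q_1,r$ and $\|\beta'\|_{W^{2,\infty}}$. Since $\xi\ge\theta\ge4/T^2$ and $s\ge\sigma(T+T^2)$, we have
$$\mu\ge\sigma\lambda\ge\lambda\ge1,\qquad \mu\ge T\xi .$$
From $\mu'=\lambda\beta'\mu$ we get $\tau'=\lambda\beta'^2\mu+\beta''(\mu+\lambda/2)$. So for $\lambda\ge\lambda_0:=1+3\|\beta''\|_\infty/r^2$,

$$
\tau\asymp\mu,\qquad \tau'\asymp\lambda\mu,\qquad |\tau''|\lesssim\lambda^2\mu\le\lambda\mu^2. \tag{6}
$$

From $|\theta_t|\le T\theta^2$ and $K\le2\beta$ we get $|\mu_t|\le T\xi\mu\le\mu^2$ and $|s\eta_t|\le sT\xi^2\le\mu^2$. Hence

$$
|\tau_t|+|\phi_t|\lesssim\mu^2. \tag{7}
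$$

By (6) and (7),

$$
H\asymp\mu z^2+\lambda\mu^2w'^2+\lambda\mu^4w^2,\qquad |R|\lesssim\lambda\big(\mu|w'|+\mu^2|w|\big)\lesssim(\lambda H)^{1/2}. \tag{8}
$$

In particular $H\ge0$ and $|z|\lesssim(H/\mu)^{1/2}$. As $e^\phi=\mu^{1/2}e^{-s\eta}$, the three terms on the right of (5) satisfy
$$
|\tau\tau_t|w^2\lesssim\sigma^{-1}H,\qquad |zR|\lesssim\sigma^{-1/2}H,\qquad |z\,e^\phi Pv|\lesssim H^{1/2}e^{-s\eta}|Pv| .
$$
Fix $\sigma$ large enough to absorb the first two. The Cauchy–Schwarz inequality then gives
$$\iint H\lesssim\iint e^{-2s\eta}|Pv|^2 .$$

Finally, $e^\phi v'=w'-\tau w$ and $e^\phi v''=z-2\tau w'+(\frac23\tau^2-\tau')w$. Therefore
$$
\mathcal N(v)=\lambda e^{2\phi}\big(\mu^4v^2+\mu^2v'^2+v''^2\big)\lesssim\lambda\big(\mu^4w^2+\mu^2w'^2+z^2\big)\lesssim H. \qquad\blacksquare
$$

## 3. Proof of Theorem 1

**Change of variable.** Let
$$q=p^{-1/2},\qquad y(x)=\int_0^xq,\qquad \ell=y(L).$$
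We keep the same names for functions and sets in the variable $y\in[0,\ell]$. On each $I_k$,
$$
f'=\sqrt p\,f_x,\qquad f''=p\,f_{xx},\qquad qf'''=p\,f_{xxx}.
$$
So (TC) says that $f,f',f''$ are continuous. In particular, for any $x_0\in\omega$, the function

$$
\beta=\frac{2\ell^2}{2-\kappa}-\big(y-y(x_0)\big)^2 \tag{9}
$$

is admissible.

Now let $\beta$ be any admissible function and let $u\in\mathcal V$. Then
$$
\beta\in W^{3,\infty}(0,\ell),\qquad u\in L^2\big(0,T;H^3\cap H^1_0(0,\ell)\big),\qquad \mathcal Lu=Pu+bqu'+du .
$$
The last identity shows that $u_t\in L^2$. We use the notation of Section 2 with $K=\kappa\|\beta\|_\infty$. Up to factors bounded above and below in terms of $p$, the weighted density in (1) is $\mathcal N(u)\,dy\,dt$.

**Cutoff.** Since $\beta'$ is Lipschitz, (W) shows that $|\beta'|$ is bounded away from zero outside a compact subset of $\omega$. Cover that subset by a finite union $U\Subset\omega$ of open intervals with disjoint closures. Choose a smooth function $\chi(y)$ with $\chi=0$ on $U$ and $\operatorname{supp}(1-\chi)\subset\omega$. Put $v=\chi u$.

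Let $J$ be a component of $(0,\ell)\setminus\overline U$. Then $\beta'$ has constant sign on $\overline J$.

Suppose that the sign is positive. By (W) and continuity, $\beta'<0$ on $[y(a_{j+1}),\ell]$, so $\overline J\subset[0,y(a_{j+1}))$. By (M), $q$ is nondecreasing on $J$. The right endpoint of $J$ lies in $\overline U$, so $v=v'=v''=0$ there. The left endpoint is $0$ or lies in $\overline U$, so $v=0$ there. Thus Proposition 2 applies on $J$. (If $u$ is complex, apply it to the real and imaginary parts.)

If the sign is negative, use the reflection $(t,y)\mapsto(T-t,\ell-y)$. It preserves (M), (W) and $\theta$, and turns $P$ into $-(\partial_t+q(\ell-y)\partial_y^3)$. This reduces the negative case to the positive one.

Outside $\omega$ we have $\mathcal N(v)=\mathcal N(u)$. The commutator
$$Pv-\chi Pu=q\,(3\chi'u''+3\chi''u'+\chi'''u)$$
is supported in $\omega$. Since $\lambda,\mu\ge1$, it satisfies $e^{-2s\eta}|Pv-\chi Pu|^2\le C\mathcal N(u)$. Summing Proposition 2 over the components gives

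$$
\iint\mathcal N(u)\le C\iint e^{-2s\eta}|Pu|^2+C\iint_{(0,T)\times\omega}\mathcal N(u), \tag{10}
$$

where the unmarked integrals are over $(0,T)\times(0,\ell)$.

**Lower-order terms.** Take $\sigma_0$ at least as large as the constants $\sigma$ used above. Since $\mu\ge s_0/T^2$,
$$
e^{-2s\eta}|bqu'+du|^2\le C\big(\|b\|_\infty^2\mu^{-3}+\|d\|_\infty^2\mu^{-5}\big)\mathcal N(u)\le C\sigma_0^{-3}\mathcal N(u).
$$
For $\sigma_0$ large, this is absorbed by the left side of (10). We may therefore replace $P$ by $\mathcal L$ in (10), which proves (1). $\blacksquare$

## 4. Two complements

Proposition 2 does not require $q$ to be piecewise constant, so the theorem extends at once. For a general coefficient $p$, put $D=\sqrt p\,\partial_x$. Read $u_{xx}$ as $p^{-1}D^2u$ and $p\,u_{xxx}$ as $\partial_xD^2u$. In the definition of $\mathcal V$, replace piecewise regularity and (TC) by the condition $Du,D^2u\in L^2(0,T;H^1(0,L))$. For piecewise constant $p$, these conventions change nothing.

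**Corollary 3.** *Let $x_0\in\omega\subset(0,L)$, with $\omega$ open. Let $p:(0,L)\to[\rho_0,\rho_1]\subset(0,\infty)$ be nonincreasing on $(0,x_0)$ and nondecreasing on $(x_0,L)$. Then the conclusion of Theorem 1 holds with the weight (9). The constants $C,\sigma_0,\lambda_0$ depend only on $L$, $\rho_0$, $\rho_1$ and $\operatorname{dist}(x_0,\partial\omega)$.*

*Proof.* The map $y(x)$ is bi-Lipschitz and $D=\partial_y$. Repeat Section 3, taking for $U$ the interval centred at $y(x_0)$ with radius $\frac12\rho_1^{-1/2}\operatorname{dist}(x_0,\partial\omega)$. To the left of $U$, we have $\beta'>0$ and $q$ is nondecreasing. To the right, $\beta'<0$ and $q$ is nonincreasing. The required bounds on $q$, $\beta'$ and $\chi$ depend only on the listed quantities. $\blacksquare$

In particular, the constants do not depend on the number or position of the jumps.

Loyola [10, §6.2] asks whether the monotonicity hypothesis can be removed. The next result shows that this would require a different class of weights. The proof is a quasimode construction, in the spirit of the one Le Rousseau and Lerner [9] use for elliptic operators.

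**Proposition 4.** *Let $p$ be piecewise constant, let $\overline\omega\subset I_j$, and let $\beta$ be admissible. Suppose that one of the inequalities in (M) fails. Take $b=d=0$ and fix any $T,\lambda>0$. Then there is no constant $C$ such that (1) holds for all $u\in\mathcal V$ and all large $s$.*

*Proof.* Work in the variable $y$. After a reflection if necessary, the offending interface lies to the left of $\omega$. Translate it to $y=0$. Then $\beta'(0)>0$, and the values $q_-$ and $q_+$ of $q$ to the left and right of $0$ satisfy $q_->q_+$. Put $g(y)=\eta(T/2,0)-\eta(T/2,y)$, so that $g(0)=0$ and $g'(0)>0$.

For $\nu>0$, the three roots $\zeta$ of $q_\pm\zeta^3+i\nu=0$ have real parts $0$, $\gamma_\pm$ and $-\gamma_\pm$, where
$$\gamma_\pm=\tfrac{\sqrt3}2(\nu/q_\pm)^{1/3}.$$
Since $q_->q_+$, we can choose $\nu$ so that $\gamma_-<g'(0)<\gamma_+$.

For $y\ge0$ let $F(y)=e^{\zeta y}$, where $\zeta$ is the root for $q_+$ with real part $-\gamma_+$. Extend $F$ to a $C^2$ function on $\mathbb R$ by solving $q_-F'''+i\nu F=0$ for $y<0$. For $m\le2$ and $\pm y\ge0$ we have $|F^{(m)}(y)|\le Ce^{-\gamma_\pm y}$. Hence there are $c,\delta>0$ such that

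$$
e^{sg(y)}|F^{(m)}(sy)|\le Ce^{-cs|y|}\qquad(|y|\le\delta,\ m\le2,\ s>0). \tag{11}
$$

Shrink $\delta$ so that $[-\delta,\delta]$ avoids $\omega$, the boundary and the other interfaces. Take $\psi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
$$
u_s=e^{i\nu s^3t}F(sy)\,\psi(y/\delta)\,\psi\big(s(t-T/2)\big).
$$
For large $s$, the real and imaginary parts of $u_s$ belong to $\mathcal V$ and vanish on $(0,T)\times\omega$. On the support of $u_s$, the weight $e^{-s\eta}$ is comparable to $A_se^{sg(y)}$, where $A_s=e^{-s\eta(T/2,0)}$.

Since $P$ annihilates $e^{i\nu s^3t}F(sy)$ for $|y|<\delta$, we have $|Pu_s|\le Cs^2\sum_{m\le2}|F^{(m)}(sy)|$. By (11), the right side of (1) is at most $CA_s^2s^4\cdot s^{-2}$. Integrating over a square of side comparable to $1/s$ around $(T/2,0)$ shows that the left side is at least $cA_s^2s^5\cdot s^{-2}$. So (1) fails, for the real or the imaginary part of $u_s$, once $s$ is large. $\blacksquare$
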